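\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand\bbC{\mathbb C}
\newcommand\bbH{\mathbb H}
\newcommand\bbP{\mathbb P}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\pa{\partial}
\newcommand\dbar{\overline\partial}
\newcommand\hh{\widehat h}
\newcommand\NS{\operatorname{NS}}
\newcommand\BC{\operatorname{BC}}
\newcommand\SL{\operatorname{SL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\UU{\operatorname{U}}

\begin{document}
\title[Asymptotic cohomology]{Asymptotic cohomology and flat line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a projective manifold the growth rate of $h^q(X,L^k)$ is a continuous
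function of the first Chern class of $L.$ This is shown to be false for
compact complex manifolds, in every dimension $n\ge3$ and every degree
$0<q<n.$ Twisting by a topologically trivial unitary flat line bundle can
change the growth rate, the sequence $k^{-n}h^q(X,L^k)$ need not converge,
and Demailly's asymptotic cohomology function on the real N\'eron-Severi
space need not be continuous. The basic example is the twistor space of the
product of a circle and a hyperbolic three-manifold, blown up along an
elliptic curve. Convergence also fails on a simply connected threefold.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For a holomorphic line bundle $L$ over a projective manifold $X$ of
dimension $n,$ K\"uronya (\cite{Kuronya}) proved that the asymptotic
cohomology
\begin{equation}
\hh^q(X,L)=\limsup_{k\to\infty}\frac{n!}{k^n}h^q(X,L^k)
\label{hhat}\end{equation}
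depends only on the numerical class of $L,$ extends continuously to real
classes, and is multiplied by the degree under finite pull-back. He left
open whether the upper limit is a limit when $0<q<n.$

The definition makes sense on any compact complex manifold, and Demailly
(\cite{Demailly10}, \cite{Demailly11}) took up the theory in this
generality. He defined an upper semicontinuous function $\hh^q_{\NS}$ on
the real N\'eron-Severi space, bounded it by the curvature integrals of his
holomorphic Morse inequalities (\cite{Demailly85}), and asked whether such
bounds are sharp. He also proved continuity of the variant in which only
line bundles coming from divisors are allowed. A non-algebraic manifold may
have few divisors, so it remained open whether $\hh^q_{\NS}$ is continuous,
and even whether \eqref{hhat} is determined by the first Chern class. For
recent work on the Morse inequalities for sequences of line bundles, and on
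the case $q=0,$ see \cite{LMMW} and \cite{LMMQ}.

Here these questions are answered in the negative. We construct a compact
complex threefold $X,$ a line bundle $L$ and a group of topologically
trivial flat line bundles $P_t,$ $t\in\bbC^*,$ such that
\begin{equation}
h^1\bigl(X,(L\otimes P_t)^k\bigr)=
\begin{cases}
k^3/6+o(k^3)&\text{if }t^k=1,\\
o(k^3)&\text{if }t^k\ne1.
\end{cases}
\label{jump}\end{equation}
For $|t|=1$ the bundles $L\otimes P_t$ carry Hermitian metrics with one and
the same curvature form. So asymptotic cohomology is not determined by the
first Chern class, and for $t=-1$ the upper limit in \eqref{hhat} is not a
limit. The same example shows that $\hh^1_{\NS}$ is discontinuous and that
the formula for finite pull-backs fails. Theorem~\ref{main} gives these
conclusions for all $n\ge3$ and $0<q<n,$ and Theorem~\ref{simply} shows that
the limit can fail to exist on a simply connected threefold. Nothing is
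claimed here about K\"ahler manifolds.

The construction starts from a compact quotient $Z$ of a domain in $\bbP^3,$
on which powers of the hyperplane bundle have negligible cohomology. Near a
curve $C\subset Z$ which lifts to $\bbP^3,$ polynomials still provide many
sections, and blowing up $C$ converts them into first cohomology. They all
disappear after twisting by a flat bundle with non-trivial monodromy on $C.$
The point is therefore to find a curve which lifts to $\bbP^3$ but carries
a loop of infinite order in the homology of $Z.$

\section{Asymptotic cohomology}

Let $X$ be a compact connected complex manifold of dimension $n.$ First
Chern classes will be taken in the Bott-Chern group
$H^{1,1}_{\BC}(X,\bbR),$ the closed real $(1,1)$-forms modulo the range of
$i\pa\dbar.$ This space is finite-dimensional and we fix a norm on it. The
real N\'eron-Severi space $\NS_{\bbR}(X)$ is the span of the classes of
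holomorphic line bundles.

We say that a sequence $(F_j,k_j),$ of line bundles and positive integers,
\emph{approximates} $\alpha\in\NS_{\bbR}(X)$ if $k_j\to\infty$ and
$c_1(F_j)/k_j\to\alpha.$ Demailly's function is
\begin{equation}
\hh^q_{\NS}(X,\alpha)=\sup\ \limsup_{j\to\infty}\frac{n!}{k_j^n}h^q(X,F_j),
\label{hNS}\end{equation}
the supremum being over all such sequences. If $\omega$ is a real
$(1,1)$-form, $X(\omega,q)$ denotes the set where it is non-degenerate with
exactly $q$ negative eigenvalues. We use the following two estimates.

\begin{theorem}\label{Morse} (Demailly \cite{Demailly10})
\begin{enumerate}
\item If $(F_j,k_j)$ approximates $\alpha$ and $\omega$ is a smooth form
  representing $\alpha$ then
\begin{equation}
\limsup_{j\to\infty}\frac{n!}{k_j^n}h^q(X,F_j)\le
\int_{X(\omega,q)}(-1)^q\omega^n.
\label{weak}\end{equation}
\item If $\cS$ is a coherent sheaf on $X$ with support of dimension $p,$
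  there is a constant $C_{\cS}$ such that for every line bundle $F$ and
  every $q,$
\begin{equation}
h^q(X,\cS\otimes F)\le C_{\cS}(1+\|c_1(F)\|)^p.
\label{crude}\end{equation}
\end{enumerate}
\end{theorem}

\noindent For a heat kernel proof of the first part see \cite{LMMW}. The
second part is needed only in the last section. Applied to the structure
sheaf of an effective divisor $D$ it gives
\begin{equation}
|h^q(X,F\otimes\cO(-D))-h^q(X,F)|\le C_D(1+\|c_1(F)\|)^{n-1}.
\label{divisor}\end{equation}
Estimates of this kind underlie the results in the projective case, where
every line bundle comes from a divisor.

\section{Thickened curves}

Let $C\subset\bbP^3$ be a smooth complete intersection of two quadrics, so
a connected elliptic quartic. Let $\cI$ be its ideal sheaf and $C_b$ the
subspace defined by $\cI^b.$ By a flat line bundle we mean the holomorphic
line bundle associated with a given local system of rank one.

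It is classical that formal sections of $\cO(a)$ along a connected
subvariety of positive dimension in projective space are polynomials; see
Hironaka and Matsumura \cite{HM}. The relation between formal cohomology and
the topology of the subvariety is due to Ogus (\cite{Ogus}), and finite
thickenings are studied in \cite{BBLSZ}. We need a twisted version of the
first statement, with a linear bound on the order of thickening which is
independent of the twist.

\begin{proposition}\label{formal} Let $P$ be a flat line bundle on a
neighbourhood of $C$ and let $a\ge0$ and $b$ be integers with $2b>3a+2.$
Then
\begin{equation}
h^0(C_b,\cO(a)\otimes P)=
\begin{cases}
\binom{a+3}{3}&\text{if the monodromy of $P$ on $C$ is trivial,}\\
0&\text{otherwise.}
\end{cases}
\label{sections}\end{equation}
\end{proposition}

\begin{proof} The sheaf $\cI^l/\cI^{l+1}$ is a sum of copies of
$\cO_C(-2l)$ and $P$ has degree zero on $C.$ So
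$(\cI^l/\cI^{l+1})\otimes\cO(d)\otimes P$ has no non-zero sections when
$2l>d.$ It follows that restriction
\begin{equation}
H^0(C_r,\cO(d)\otimes P)\longrightarrow H^0(C_l,\cO(d)\otimes P)
\text{ is injective if }0\le l\le r,\ 2l>d.
\label{inject}\end{equation}
In particular, taking $l=0,$ the bundle $\cO(-1)\otimes P$ has no non-zero
section on any thickening of $C.$

Local sections of $\cO(d)\otimes P$ are homogeneous functions of degree $d$
of the coordinates $z\in\bbC^4,$ with values in the local system. The
partial derivatives in $z$ act on them, lowering the degree by one and the
order of vanishing along $C$ by at most one. They therefore define maps
\[
H^0(C_r,\cO(d)\otimes P)\longrightarrow H^0(C_{r-1},\cO(d-1)\otimes P).
\]
Take $s\in H^0(C_b,\cO(a)\otimes P)$ and for each multi-index with
$|\mu|=a$ set
\[
c_\mu=\pa_z^\mu s\in H^0(C_{b-a},P).
\]
The first derivatives of $c_\mu$ are sections of $\cO(-1)\otimes P$ on
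$C_{b-a-1},$ so they vanish. Since $b-a\ge2,$ this shows that $c_\mu|_C$ is a
section of the local system. If the monodromy is non-trivial then
$c_\mu|_C=0,$ and $c_\mu=0$ by \eqref{inject} with $d=0$ and $l=1.$ If it is
trivial we may trivialize the local system near $C,$ and the same argument
shows that $c_\mu$ is a constant.

By Euler's identity
\[
s=\sum_{|\mu|=a}c_\mu\frac{z^\mu}{\mu!}\quad\text{on }C_{b-a}.
\]
The right side is zero in the first case and a polynomial in the second.
Since $2(b-a)>a,$ the equality holds on $C_b$ by \eqref{inject}. Finally, a
non-zero polynomial of degree $a$ cannot vanish to order $b>a$ at a point,
so the polynomials inject into the sections on $C_b.$
\end{proof}

\section{A twistor space}

Write points of $\bbP^3$ as $[u:v],$ with $u,v\in\bbC^2,$ and let
$g\in\SL_2(\bbC)$ act on $\bbC^4$ by the complex linear map
$(u,v)\longmapsto(gu,\bar gv).$ If $m$ is the matrix with columns $u$ and
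$\bar v,$ this action is $m\longmapsto gm.$ It preserves
\begin{equation}
f(u,v)=\det m=u_1\bar v_2-u_2\bar v_1.
\label{f}\end{equation}
Since $f(\lambda u,\lambda v)=|\lambda|^2f(u,v),$ we obtain an invariant
open set and an invariant map to the circle,
\begin{equation}
\Omega=\{f\ne0\}\subset\bbP^3,\qquad\theta=f/|f|:\Omega\longrightarrow\bbS^1.
\label{Omega}\end{equation}
Normalize so that $|f|=1$ and write $m=g\operatorname{diag}(1,\theta).$ The
remaining scalars act on $m$ by right multiplication by
$\operatorname{diag}(\lambda,\bar\lambda),$ $|\lambda|=1.$ Thus
\begin{equation}
\Omega\simeq\bigl(\SL_2(\bbC)/\UU(1)\bigr)\times\bbS^1,
\label{product}\end{equation}
with $\theta$ the second projection. The first factor is a two-sphere
bundle over hyperbolic space $\bbH^3,$ so it is simply connected.

Let $\Gamma\subset\SL_2(\bbC)$ be a torsion-free cocompact discrete
subgroup. By \eqref{product},
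\[
Z=\Gamma\backslash\Omega
\]
is a compact complex threefold with fundamental group $\Gamma\times\bbZ.$
The bundle $\cO(1)$ descends to a line bundle $H$ on $Z,$ and $K_Z=H^{-4}$
since $\Gamma$ acts on $\bbC^4$ with determinant one.

For $t\in\bbC^*$ let $P_t$ be the flat line bundle whose sections are the
multivalued holomorphic functions which are multiplied by $t$ when
$\arg f$ increases by $2\pi.$ Then $P_t\otimes P_{t'}=P_{tt'},$ and $P_t$ is
topologically trivial since $\bbC^*$ is connected. The letter $Q$ will denote a
flat line bundle defined by a unitary character of $\Gamma.$ Such a bundle
has zero Bott-Chern class and its pull-back to $\Omega$ is trivial.

The expression
\[
|s|^2\,|f|^{-a}\exp\bigl(-\pi^{-1}\log|t|\,\arg f\bigr)
\]
defines a Hermitian metric on $H^a\otimes P_t.$ Its first Chern form is
\begin{equation}
a\eta+\log|t|\,\sigma,\qquad
\eta=\frac i{2\pi}\pa\dbar\log|f|,\quad
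\sigma=\frac i{2\pi^2}\pa\dbar\arg f.
\label{forms}\end{equation}
We use the same letters for the classes of $\eta$ and $\sigma$ and for their
pull-backs.

\begin{lemma}\label{small} If $k_j\to\infty$ and the sequences $a_j/k_j$ and
$\log|t_j|/k_j$ converge, then for every $q$ and any choice of the $Q_j,$
\[
h^q(Z,H^{a_j}\otimes P_{t_j}\otimes Q_j)=o(k_j^3).
\]
\end{lemma}

\begin{proof} The holomorphic vector field
$\xi=u_1\pa_{u_1}+u_2\pa_{u_2}$ satisfies $\xi f=f$ and $\xi\bar f=0.$ So
$\xi\log|f|$ and $\xi\arg f$ are constants, and the contractions of $\xi$
with $\pa\dbar\log|f|$ and $\pa\dbar\arg f$ vanish. Both $u$ and $v$ are
non-zero on $\Omega,$ so $\xi$ projects to a nowhere vanishing vector field
there. Every real linear combination of $\eta$ and $\sigma$ is therefore
degenerate at every point, and the right side of \eqref{weak} is zero.
\end{proof}

The domain $\Omega$ contains the four lines
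\begin{equation}
\ell_{\epsilon,\epsilon'}=\{v_2=\epsilon u_1,\ v_1=\epsilon'iu_2\},\qquad
\epsilon,\epsilon'=\pm1,
\label{lines}\end{equation}
because $f=\epsilon|u_1|^2+\epsilon'i|u_2|^2$ on $\ell_{\epsilon,\epsilon'}.$
Their union is the quadrilateral
\begin{equation}
R=\{u_1^2-v_2^2=0,\ u_2^2+v_1^2=0\}.
\label{quad}\end{equation}
Its vertices are the points where $u_1=0$ or $u_2=0,$ at which $\theta$
takes the values $1,$ $i,$ $-1,$ $-i.$ Each side is mapped by $\theta$ onto
the quarter circle between the values at its two vertices. So $\theta$ has
degree $\pm1$ on a loop going once around $R.$

\begin{lemma}\label{Picard} The classes $\eta$ and $\sigma$ are linearly
independent in $H^{1,1}_{\BC}(Z,\bbR).$ If $\Gamma$ has finite
abelianization then every holomorphic line bundle on $Z$ is of the form
$H^a\otimes P_t\otimes Q.$
\end{lemma}

\begin{proof} On a line in $\Omega,$ $\eta$ has integral one and the exact
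form $\sigma$ has integral zero. So it suffices for independence to see that
the class of $\sigma$ is not zero. Otherwise $\arg f-w$ would be pluriharmonic
for some real smooth function $w$ on $Z.$ Each branch of $\arg f-w$ would
then be constant on each side of $R,$ whereas this function changes by
$\pm2\pi$ on going around $R.$

The action of $\SL_2(\bbC)$ commutes with the quaternionic structure
$(u,v)\longmapsto(\bar v,-\bar u)$ on $\bbC^4.$ It therefore covers a
conformal action on the base of the corresponding twistor fibration
$\bbP^3\longrightarrow\bbS^4.$ In terms of $m,$ the quaternionic lines are
obtained by right multiplication by the matrices
$\left(\begin{smallmatrix}\lambda&-\bar\mu\\ \mu&\bar\lambda
\end{smallmatrix}\right).$ Realize $\bbH^3$ as the positive Hermitian
matrices of determinant one. Then $\Omega$ is a union of twistor fibres, and
these are the fibres of the map
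\begin{equation}
\Omega\ni[u:v]\longmapsto(mm^*/|f|,\theta)\in\bbH^3\times\bbS^1.
\label{twistor}\end{equation}
Thus $Z$ is the twistor space, in the sense of Atiyah, Hitchin and Singer
(\cite{AHS}), of the conformally flat manifold
$M=(\Gamma\backslash\bbH^3)\times\bbS^1.$ For the twistor space of any compact
self-dual four-manifold, $H^1(Z,\cO)\simeq H^1(M,\bbC);$ see
\cite{Hitchin} and \cite{ES}.

If $\Gamma$ has finite abelianization then $b_1(M)=1$ and $b_2(M)=0.$ The
map $H^1(Z,\bbC)\longrightarrow H^1(Z,\cO)$ is then a map between
one-dimensional spaces. It is not zero, since $P_t$ is non-trivial for
$|t|\ne1$ by the first part. So it is surjective, and every topologically
trivial line bundle is one of the $P_t.$ Moreover $H^2(Z,\bbR)$ is
one-dimensional and is detected by the degree on a twistor fibre. If $F$ has
degree $a$ on the fibres, the integral Chern class of $F\otimes H^{-a}$ is
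therefore torsion. The torsion subgroup of $H_1(Z,\bbZ)$ is the
abelianization of $\Gamma,$ so every torsion class in $H^2(Z,\bbZ)$ is the
class of some $Q.$ Then $F\otimes H^{-a}\otimes Q^{-1}$ is topologically
trivial.
\end{proof}

Groups satisfying the extra hypothesis exist. The Seifert-Weber space is a
closed oriented hyperbolic three-manifold with finite first homology, and
the holonomy of any closed oriented hyperbolic three-manifold lifts to
$\SL_2(\bbC)$ (\cite{Culler}).

\section{Elliptic quartics}

We next smooth the quadrilateral and put it in general position. For later
use the group is allowed to have torsion.

\begin{proposition}\label{curve} Let $\Delta\subset\PGL_4(\bbC)$ be a group
which preserves $\Omega$ and acts properly discontinuously on it. Suppose
that no element other than the identity fixes a plane pointwise. Then there
is a smooth complete intersection of two quadrics $C\subset\Omega$ such that
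\begin{enumerate}
\item $\theta_*:\pi_1(C)\longrightarrow\bbZ$ is surjective and
\item some neighbourhood $U\subset\Omega$ of $C$ satisfies
  $U\cap\gamma U=\emptyset$ for all $1\ne\gamma\in\Delta.$
\end{enumerate}
\end{proposition}

\begin{proof} By Bertini's theorem a general small perturbation of the two
equations \eqref{quad} defines a smooth complete intersection
$C'\subset\Omega.$ At each vertex of $R$ one of the two quadrics is smooth,
and the restriction to it of the other equation has a non-degenerate critical
point. By the Morse lemma with parameters, in a small neighbourhood of the
vertex $C'$ is an annulus $\{z_1z_2=c\}$ whose ends lie near the two sides
through that vertex. Outside these neighbourhoods $C'$ is a small
deformation of $R.$ So $C'$ contains a loop which follows a loop around $R$
closely, apart from passages through the four annuli. On these $\theta$ is
nearly constant, so $\theta$ has degree $\pm1$ on the loop. The first
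condition thus holds for $C',$ and for $C=gC'$ whenever
$g\in\PGL_4(\bbC)$ is close to the identity.

Fix $1\ne\gamma\in\Delta$ and consider the algebraic set
\[
\{(g,x,y)\in\PGL_4(\bbC)\times C'\times C';\ gx=\gamma gy\}.
\]
For fixed $x\ne y$ the condition on $g$ has codimension three, since
$\PGL_4(\bbC)$ is transitive on pairs of distinct points and the graph of
$\gamma$ has codimension three in $\bbP^3\times\bbP^3.$ For fixed $x=y$ it
has codimension at least two, by the hypothesis on fixed points. So this set
has dimension less than that of $\PGL_4(\bbC),$ and its projection to the
group has measure zero. As $\Delta$ is countable, we can choose $g$ near the
identity so that $C=gC'$ is disjoint from $\gamma C$ for all $\gamma\ne1.$
Compactness of $C$ and proper discontinuity then give the neighbourhood $U.$
\end{proof}

The hypothesis holds for $\Gamma.$ Indeed, if
$\operatorname{diag}(g,\bar g)$ has an eigenspace of dimension at least three
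then $g$ is scalar, so $g=\pm1.$

\section{The blow-up}

Choose $\Gamma$ with finite abelianization and let $C$ be given by
Proposition~\ref{curve}. We identify $U$ with its image in $Z.$ Over it $H$
is $\cO(1)$ and each $Q$ is trivial, while the monodromy of $P_t$ on $C$ is
trivial only for $t=1.$ Let
\[
\beta:X\longrightarrow Z
\]
be the blow-up of $C,$ with exceptional divisor $E.$ By Lemma~\ref{Picard}
every line bundle on $X$ can be written
\begin{equation}
\begin{gathered}
F=\beta^*G\otimes\cO(-bE),\qquad G=H^a\otimes P_t\otimes Q,\\
c_1(F)=a\eta+\log|t|\,\sigma-b[E].
\end{gathered}
\label{bundles}\end{equation}
The three classes here are linearly independent. Namely, only $[E]$ has
non-zero degree on the fibres of $E\longrightarrow C,$ and $\beta^*$ is
injective on Bott-Chern cohomology since push-forward of currents is a left
inverse. Set $\delta(1)=1$ and $\delta(t)=0$ for $t\ne1.$

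\begin{proposition}\label{formula} Let $\alpha=x\eta+s\sigma-y[E],$ where
$0<3x<2y$ and $s\in\bbR.$ Suppose $(F_j,k_j)$ approximates $\alpha$ and write
$F_j$ as in \eqref{bundles}, with parameters $a_j,$ $b_j$ and $t_j.$ Then
$\log|t_j|/k_j\to s$ and
\begin{equation}
\frac{3!}{k_j^3}h^1(X,F_j)=x^3\delta(t_j)+o(1).
\label{asymp}\end{equation}
Consequently $\hh^1_{\NS}(X,\alpha)$ is equal to $x^3$ if $s=0$ and to $0$
if $s\ne0.$
\end{proposition}

\begin{proof} By linear independence, $a_j/k_j\to x,$ $b_j/k_j\to y$ and
$\log|t_j|/k_j\to s.$ In particular $a_j\ge0$ and $2b_j>3a_j+2$ for large $j.$

For $b\ge0$ the direct image of $\cO(-bE)$ is $\cI^b$ and its higher direct
images vanish. So, with the notation of \eqref{bundles},
$H^1(X,F)=H^1(Z,G\otimes\cI^b)$ and there is an exact sequence
\[
H^0(Z,G)\longrightarrow H^0(C_b,G)\longrightarrow H^1(X,F)
\longrightarrow H^1(Z,G).
\]
Hence
\begin{equation}
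|h^1(X,F)-h^0(C_b,G)|\le h^0(Z,G)+h^1(Z,G).
\label{compare}\end{equation}
For $F=F_j$ the right side is $o(k_j^3)$ by Lemma~\ref{small}, while
Proposition~\ref{formal} gives
\[
h^0(C_{b_j},G_j)=\binom{a_j+3}{3}\delta(t_j).
\]
This proves \eqref{asymp}. If $s\ne0$ then $t_j\ne1$ for large $j,$ for
every approximating sequence. If $s=0$ there is an approximating sequence
with $t_j=1$ throughout.
\end{proof}

Taking
\begin{equation}
L=\beta^*H\otimes\cO(-2E)
\label{L}\end{equation}
gives \eqref{jump}. The other dimensions and degrees follow from this case.

\begin{theorem}\label{main} For every $n\ge3$ and $0<q<n$ there are a compact
connected complex manifold $Y$ of dimension $n,$ a holomorphic line bundle
$\Lambda$ on $Y$ and topologically trivial flat line bundles $P_t,$
$t\in\bbC^*,$ unitary for $|t|=1,$ with the following properties. Here
$c=n!/6.$
\begin{enumerate}
\item $\hh^q(Y,\Lambda)=c,$ but $\hh^q(Y,\Lambda\otimes P_t)=0$ whenever $t$
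  is not a root of unity.
\item The sequence $n!\,k^{-n}h^q(Y,(\Lambda\otimes P_{-1})^k)$ tends to $c$
  along the even integers and to $0$ along the odd integers.
\item There is a line through $c_1(\Lambda)$ in $\NS_{\bbR}(Y)$ on which
  $\hh^q_{\NS}$ takes the value $c$ at $c_1(\Lambda)$ and vanishes at every
  other point.
\item For every $d\ge1$ there is a connected unramified covering
  $p:Y_d\longrightarrow Y$ of degree $d$ with $\hh^q(Y_d,p^*\Lambda)=c.$
\end{enumerate}
\end{theorem}

\begin{proof} Take $Y=X\times(\bbP^1)^{n-3}$ and pull $P_t$ back to it. Each
line bundle on $Y$ is the exterior product of a bundle \eqref{bundles} with
bundles on the factors $\bbP^1,$ so it again has a parameter $t.$ We choose
$\Lambda$ so that, for every $s\in\bbR$ and every sequence $(F_j,k_j)$
approximating $c_1(\Lambda)+s\sigma,$
\begin{equation}
\frac{n!}{k_j^n}h^q(Y,F_j)=c\,\delta(t_j)+o(1),\qquad
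\frac{\log|t_j|}{k_j}\longrightarrow s.
\label{general}\end{equation}

If $q\le n-2,$ let $\Lambda$ be the exterior product of \eqref{L} with
$q-1$ copies of $\cO(-1)$ and $n-2-q$ copies of $\cO(1).$ For large $j$ the
part of $F_j$ on $(\bbP^1)^{n-3}$ has cohomology only in degree $q-1,$ of
dimension $k_j^{n-3}(1+o(1)).$ So \eqref{general} follows from
Proposition~\ref{formula} and the K\"unneth formula.

If $q=n-1,$ let $\Lambda$ be the inverse of the bundle just used for
$q=1.$ By Serre duality $h^{n-1}(Y,F_j)=h^1(Y,K_Y\otimes F_j^{-1}).$ Since
$K_X=\beta^*H^{-4}\otimes\cO(E),$ the bundle $K_Y\otimes F_j^{-1}$ has
parameter $t_j^{-1}.$ These bundles approximate $c_1(\Lambda^{-1})-s\sigma,$
so \eqref{general} follows from the case $q=1.$

The first two statements are now obtained by applying \eqref{general} to
$(\Lambda\otimes P_t)^k=\Lambda^k\otimes P_{t^k}.$ The third holds for the
line $c_1(\Lambda)+\bbR\sigma,$ since $t_j\ne1$ for large $j$ if $s\ne0.$ For
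the last, pull back the connected $d$-fold covering of the circle by
$\theta.$ The result is connected because $\theta$ is surjective on
fundamental groups, and $p_*\cO$ is the sum of the $P_t$ with $t^d=1.$ Thus
\[
h^q(Y_d,p^*\Lambda^k)=\sum_{t^d=1}h^q(Y,\Lambda^k\otimes P_t)
\]
and by \eqref{general} only $t=1$ contributes to the leading term.
\end{proof}

Note that if $|t|=1$ then $\Lambda\otimes P_t$ and $\Lambda$ have the same
Bott-Chern class. By \eqref{weak}, applied to $\Lambda,$ every Morse integral
of index $q$ for $\Lambda\otimes P_t$ is then at least $c.$ So when $t$ is
also not a root of unity, $\hh^q(Y,\Lambda\otimes P_t)=0$ is strictly smaller
than the infimum of these integrals.

\section{A simply connected example}

Proposition~\ref{formal} requires the twisting bundle to be flat only near
the curve. This allows the fundamental group to be removed, by dividing by a
reflection group and resolving the singularities.

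\begin{theorem}\label{simply} There are a simply connected compact complex
threefold $X'$ and a holomorphic line bundle $L'$ on it such that
$k^{-3}h^1(X',L'^{\,k})$ does not converge.
\end{theorem}

\begin{proof} The linear involution $\tau(u,v)=(v,u)$ conjugates the action
of $g\in\SL_2(\bbC)$ to that of $\bar g,$ and $f\circ\tau=-\bar f.$ Under
\eqref{twistor} it acts on $\bbH^3$ by complex conjugation of matrices, which
is a reflection in a plane. So the image in $\PGL_4(\bbC)$ of the group
generated by $\SL_2(\bbC)$ and $\tau$ is the full isometry group of $\bbH^3.$
It preserves $\Omega$ and acts on the bundle $\cO(2).$ Its
orientation-preserving elements leave $\theta$ fixed and the others send
$\theta$ to $-\bar\theta.$

Let $W$ be the subgroup generated by the reflections in the faces of a
compact right-angled hyperbolic dodecahedron. The map \eqref{twistor} is
proper, so $W$ acts properly discontinuously on $\Omega$ and
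$Z_0=W\backslash\Omega$ is a compact complex space with quotient
singularities. Let $\rho:Z_1\longrightarrow Z_0$ be a resolution which is an
isomorphism over the regular part.

First we show that $Z_1$ is simply connected. The universal cover of $\Omega$
is $\widetilde\Omega=\{(x,\phi)\in\Omega\times\bbR;\ \theta(x)=e^{i\phi}\}.$
The group $\widetilde W$ of lifts of elements of $W$ consists of the pairs
$(\gamma,T_l)$ with $\gamma$ orientation-preserving and $(\gamma,S_l)$ with
$\gamma$ orientation-reversing, where
\begin{equation}
T_l(\phi)=\phi+2\pi l,\qquad S_l(\phi)=\pi-\phi+2\pi l,\qquad l\in\bbZ.
\label{dihedral}\end{equation}
The points $[u:u]$ with $u=(1,\mp i)$ are fixed by $\tau$ and have
$\theta=\pm i.$ Every reflection $r\in W$ is conjugate to $\tau$ under
$\SL_2(\bbC),$ so both $(r,S_0)$ and $(r,S_{-1})$ have fixed points in
$\widetilde\Omega.$ Their product is $(1,T_1).$ Hence $\widetilde W$ is
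generated by elements with fixed points. By Armstrong's theorem
(\cite{Armstrong}) the fundamental group of
$Z_0=\widetilde W\backslash\widetilde\Omega$ is the quotient of
$\widetilde W$ by the subgroup which such elements generate, so it is
trivial. Resolving quotient singularities does not change the fundamental
group (\cite[Theorem 7.8]{Kollar}), so $Z_1$ is simply connected.

Next we define two line bundles. For a suitable even $e>0$ the stabilizers
in $W$ act trivially on the fibres of $\cO(e),$ which then descends to a line
bundle $A$ on $Z_0.$ By Selberg's lemma there is a torsion-free
$\Gamma\subset\SL_2(\bbC)$ whose image is normal and of finite index in $W.$
Let $Z$ now be defined by this group and let $\widehat Z$ be its double
covering on which $\theta$ has a square root. Then $Z_0$ is the quotient of
$\widehat Z$ by the finite group $\widetilde W/(\Gamma\times\langle
T_2\rangle);$ let $\varpi:\widehat Z\longrightarrow Z_0$ be the projection.
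Assigning $(-1)^l$ to both maps in \eqref{dihedral} defines a character of
this finite group. Let $\cP\subset\varpi_*\cO$ be the corresponding
eigensheaf. Over the set where $W$ acts freely it is a line bundle whose
pull-back to $\Omega$ is $P_{-1}.$ The double dual $P$ of $\rho^*\cP$ is a
line bundle on $Z_1.$ Multiplication $\cP\otimes\cP\longrightarrow\cO$ shows
that $P^2=\cO(-D)$ for an effective divisor $D.$

We claim that for every $q,$ as $k\to\infty,$
\begin{equation}
h^q(Z_1,\rho^*A^k)=o(k^3),\qquad h^q(Z_1,\rho^*A^k\otimes P)=o(k^3).
\label{orbifold}\end{equation}
The groups $H^q(Z_0,A^k)$ and $H^q(Z_0,A^k\otimes\cP)$ are summands of
\[
H^q(\widehat Z,\varpi^*A^k)=H^q(Z,H^{ek})\oplus H^q(Z,H^{ek}\otimes P_{-1}),
\]
so their dimensions are $o(k^3)$ by Lemma~\ref{small}. If $\cS$ is a coherent
sheaf on $Z_0$ with support of dimension at most two then
$h^q(Z_0,\cS\otimes A^k)=O(k^2).$ This follows from \eqref{crude} on
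$\widehat Z,$ because $\cS$ is a summand of $\varpi_*\varpi^*\cS.$ The bound
applies to the higher direct images of $\cO$ and $P$ under $\rho,$ and to the
kernel and cokernel of $\cP\longrightarrow\rho_*P.$ Since also
$\rho_*\cO=\cO,$ the Leray spectral sequence gives \eqref{orbifold}.

For an integer $N\ge1$ set $B=\rho^*A^N\otimes P.$ The bundle $B^k$ is
obtained from $\rho^*A^{Nk}$ or $\rho^*A^{Nk}\otimes P$ by twisting
$\lfloor k/2\rfloor$ times by $\cO(-D).$ All the intermediate bundles have
Chern classes of norm $O(Nk).$ So \eqref{divisor} and \eqref{orbifold} give
\begin{equation}
\limsup_{k\to\infty}k^{-3}h^q(Z_1,B^k)\le C'N^2
\label{quadratic}\end{equation}
with $C'$ independent of $N.$

Proposition~\ref{curve} applies to $W.$ For orientation-preserving elements
the hypothesis was checked above. An orientation-reversing element is
represented by a matrix which exchanges the two summands of
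$\bbC^2\oplus\bbC^2.$ Such a matrix is conjugate to its negative, so it has no
eigenspace of dimension three. We thus obtain a curve $C$ with a
neighbourhood $U$ which embeds in $Z_1,$ and $B$ restricts on $U$ to
$\cO(eN)\otimes P_{-1}.$

Let $\beta:X'\longrightarrow Z_1$ be the blow-up of $C,$ with exceptional
divisor $E.$ Then $X'$ is simply connected. Set
$L'=\beta^*B\otimes\cO(-2eNE).$ The estimate \eqref{compare} holds on $Z_1$
with the same proof. Combined with Proposition~\ref{formal} and
\eqref{quadratic} it gives
\[
\limsup_{k\to\infty}\Bigl|k^{-3}h^1(X',L'^{\,k})-
\frac{(eN)^3}{6}\,\delta\bigl((-1)^k\bigr)\Bigr|\le2C'N^2.
\]
As soon as $(eN)^3>24C'N^2,$ the lower limit along the even integers exceeds
the upper limit along the odd integers.
\end{proof}

\end{document}
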